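\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Quantum isometries of liberated and twisted spheres]{Quantum isometries of liberated and twisted spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica computed the quantum isometry groups of the 10 liberated and twisted versions of the spheres $S^{N-1}_\mathbb R,S^{N-1}_\mathbb C$. We give a short and uniform proof of his theorem, based on a comparison of monomials and on a trace argument. No Schur-Weyl duality, Weingarten integration or antipode computation is involved. For 8 of the spheres the proof does not even use the quantum group structure, and gives a stronger universal property.
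\end{abstract}

\maketitle

\section*{Introduction}

Goswami's theory of quantum isometries \cite{gos} leads to noncommutative versions of the fact that $O_N$ is the isometry group of $S^{N-1}_\mathbb R$. The free and half-liberated real spheres were studied from this point of view by Banica and Goswami \cite{bgo}. Banica then added complex and twisted versions \cite{ba1}, and obtained 10 spheres:
$$\xymatrix@R=10mm@C=13mm{
S^{N-1}_\mathbb C\ar[r]&S^{N-1}_{\mathbb C,**}\ar[r]&S^{N-1}_{\mathbb C,+}&\bar{S}^{N-1}_{\mathbb C,**}\ar[l]&\bar{S}^{N-1}_\mathbb C\ar[l]\\
S^{N-1}_\mathbb R\ar[r]\ar[u]&S^{N-1}_{\mathbb R,*}\ar[r]\ar[u]&S^{N-1}_{\mathbb R,+}\ar[u]&\bar{S}^{N-1}_{\mathbb R,*}\ar[u]\ar[l]&\bar{S}^{N-1}_\mathbb R\ar[u]\ar[l]}$$

His main result \cite[Theorem 5.7]{ba1} identifies, for each sphere, the biggest compact quantum group which acts on it and leaves the span of the coordinates invariant:
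$$\xymatrix@R=10mm@C=16mm{
U_N\ar[r]&U_N^{**}\ar[r]&U_N^+&\bar{U}_N^{**}\ar[l]&\bar{U}_N\ar[l]\\
O_N\ar[r]\ar[u]&O_N^*\ar[r]\ar[u]&O_N^+\ar[u]&\bar{O}_N^*\ar[u]\ar[l]&\bar{O}_N\ar[u]\ar[l]}$$

The proof in \cite{ba1} starts with a twisted Schur-Weyl duality. This yields a Weingarten formula, and then, through ranks of Gram matrices, the linear relations between products of coordinates. The spheres are finally examined case by case, with the antipode and relabelling trick of Bhowmick and Goswami \cite{bhg}. Lighter arguments were found later for the untwisted spheres, via projective spaces in \cite{bme}, and via $2\times2$ matrix models in \cite{ba2}. These still end with a separate antipode computation for each type of relation. See also \cite{ba3}, \cite{bb2}.

We prove here the whole theorem, at any $N\geq1$, in three steps:
\begin{enumerate}
\item All the commutation relations, twisted or not, are written in terms of one signed permutation matrix $T$. A single identity then links the relations of the sphere to those of the quantum group, and gives the existence of the action.

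\item A matrix model turns the products of coordinates into ordinary monomials. Their linear relations can then be read off.

\item A short trace lemma shows that if $U$ and $\bar{U}$ are isometries, then any scalar projection whose range is $U$-invariant commutes with $U$. This gives the unitarity of the action, and the relations which do not follow directly from (2).
\end{enumerate}

Several of the ideas are borrowed. The closest earlier argument is that of Etingof, Goswami, Mandal and Walton \cite{egm}, who deal with commutative algebras by noting that $\wedge^2V$ is invariant, hence so is its orthogonal complement, hence the flip is an intertwiner. We follow this scheme, with $T$ in place of the flip. The antidiagonal model is due to Bichon and Dubois-Violette \cite{bdu}, with complex versions in \cite{ba2}, \cite{bb1}, and such models serve for linear independence in \cite{ba1} (in degree 2) and in \cite{ba2}. Producing signs with Clifford matrices is a standard form of cocycle twisting, cf. \cite{bbc}. The trace lemma adapts the usual proof that an algebra with a faithful trace has no proper isometries.

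What we contribute is the reduction of all the cases to these few facts. The coefficient matrix of the action is not assumed to be unitary. For $S^{N-1}_\mathbb R$ and $\bar{S}^{N-1}_\mathbb R$ its unitarity, which is implicit in the antipode computations of \cite{ba1}, requires a brief averaging argument, and this is the only point where the quantum group structure is used.

Sections 1, 2, 3 correspond to the three steps, with the result being Theorem 3.3. Section 4 contains two complements, both concerning the notion of action.

\medskip

\noindent {\bf Formalism and notations.} All $C^*$-algebras and morphisms are unital, and $\otimes$ is the minimal tensor product. For a matrix $U$ over a $C^*$-algebra we set $\bar{U}=(U_{ij}^*)$, $U^t=(U_{ji})$ and $U^*=(U_{ji}^*)$. Compact quantum groups are taken in the sense of Woronowicz \cite{wo1}, \cite{wo2}. In sections 1-3 we need only one result about them, namely the existence of the Haar state $h:C(G)\to\mathbb C$, which satisfies $(h\otimes id)\Delta=h(.)1$.

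\section{Spheres and quantum groups}

We recall here the objects of \cite{ba1}, in a notation which covers them all at once. The free ones come first, the quantum groups being those of Wang \cite{wan}:

\begin{definition}
The free complex sphere and the free unitary group are given by:
\begin{eqnarray*}
C(S^{N-1}_{\mathbb C,+})&=&C^*\Big(z_1,\ldots,z_N\Big|\sum_iz_i^*z_i=\sum_iz_iz_i^*=1\Big)\\
C(U_N^+)&=&C^*\Big((u_{ij})_{i,j=1,\ldots,N}\Big|u,\bar{u}\ {\rm unitary}\Big)
\end{eqnarray*}
Their real versions $S^{N-1}_{\mathbb R,+},O_N^+$ are obtained by making the generators self-adjoint.
\end{definition}

For multi-indices $I,J\in\{1,\ldots,N\}^k$ and an exponent vector $\alpha\in\{1,*\}^k$ we write:
$$z_I^\alpha=z_{i_1}^{\alpha_1}\ldots z_{i_k}^{\alpha_k},\qquad u_{IJ}^\alpha=u_{i_1j_1}^{\alpha_1}\ldots u_{i_kj_k}^{\alpha_k}$$

Thus $u^\alpha$ is a square matrix of size $N^k$. In the real case we agree that $\alpha=(1,\ldots,1)$ is the only exponent vector. A prime denotes reversal, so that $I'=(i_k,\ldots,i_1)$, and $z_{I'}^{\alpha'}$ is the word $z_I^\alpha$ read backwards.

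Now fix $k\in\{2,3\}$ and $q=\pm1$, and define signs $s(I)$ and a matrix $T$ by:
$$s(I)=\begin{cases}
q&{\rm if}\ i_1,\ldots,i_k\ {\rm are\ pairwise\ distinct}\\
1&{\rm otherwise}
\end{cases}
\qquad\qquad T_{IJ}=s(I)\delta_{I'J}$$

Since $s(I')=s(I)$, we have $T=T^*=T^{-1}$. The remaining objects are:

\begin{definition}
The real or complex sphere, and the quantum group, having parameters $(k,q)$ are obtained from the corresponding free objects by imposing, for all $I,\alpha$ of length $k$:
$$z_I^\alpha=s(I)z_{I'}^{\alpha'},\qquad u^\alpha=Tu^{\alpha'}T$$
\end{definition}

The values $(k,q)=(2,1),(3,1),(3,-1),(2,-1)$ give columns $1,2,4,5$ of the diagrams in the introduction. Indeed, the relation on the right reads $u_{IJ}^\alpha=s(I)s(J)u_{I'J'}^{\alpha'}$. At $q=1$ this is $ab=ba$ or $abc=cba$, for the coordinates and their adjoints. At $q=-1$ a minus sign occurs when the factors occupy $k$ rows or $k$ columns, but not both. This is the rule defining the twists in \cite[Section 3]{ba1}.

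The maps $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$, $\varepsilon(u_{ij})=\delta_{ij}$, $S(u_{ij})=u_{ji}^*$, applied entrywise, send $u^\alpha$ to $(u^\alpha\otimes1)(1\otimes u^\alpha)$, $1$, $(u^\alpha)^*$. So they respect the relations, and we do get compact quantum groups. From now on $S^{N-1}_\times$ is any of the 10 spheres, and $U_N^\times$ is its quantum group.

For each $j$, the formula $z_i\to\delta_{ij}$ defines a character of $C(S^{N-1}_\times)$. Hence the coordinates $z_i$ are linearly independent, and the matrix $u$ below is determined by $\Phi$:

\begin{definition}
A linear action of a compact quantum group $G$ on $S^{N-1}_\times$ is a morphism
$$\Phi:C(S^{N-1}_\times)\to C(G)\otimes C(S^{N-1}_\times),\qquad\Phi(z_i)=\sum_ju_{ij}\otimes z_j$$
where $u\in M_N(C(G))$ is a corepresentation, that is, an invertible matrix, not necessarily unitary, such that $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$.
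\end{definition}

This is the form in which the actions leaving $span(z_i)$ invariant are used in \cite{ba1}. The axioms stated there are coassociativity, which amounts to the formula for $\Delta(u_{ij})$, counitality, and the density of the span of $({\rm Im}\,\Phi)(C(G)\otimes1)$. We will check in Proposition 4.2 that the theorem holds as well when starting from these axioms.

We can now construct the actions:

\begin{proposition}
Let $B$ be a $C^*$-algebra, let $u\in M_N(B)$, and consider the elements $Z_i=\sum_ju_{ij}\otimes z_j$ of $B\otimes C(S^{N-1}_\times)$. Then
\begin{equation}\label{quad}
\sum_iZ_i^*Z_i=\sum_{jl}(u^*u)_{jl}\otimes z_j^*z_l,\qquad\sum_iZ_iZ_i^*=\sum_{jl}(u^t\bar{u})_{jl}\otimes z_jz_l^*
\end{equation}
and, for a sphere having parameters $(k,q)$:
\begin{equation}\label{rev}
Z_I^\alpha-s(I)Z_{I'}^{\alpha'}=\sum_J(u^\alpha-Tu^{\alpha'}T)_{IJ}\otimes z_J^\alpha
\end{equation}
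In particular, the coordinates of $U_N^\times$ define a linear action on $S^{N-1}_\times$.
\end{proposition}

\begin{proof}
Expanding the products gives (\ref{quad}), as well as $Z_I^\alpha=\sum_Ju_{IJ}^\alpha\otimes z_J^\alpha$. Formula (\ref{rev}) follows, because the relations of the sphere give:
$$Z_{I'}^{\alpha'}=\sum_Ju_{I'J'}^{\alpha'}\otimes z_{J'}^{\alpha'}=\sum_Js(J)u_{I'J'}^{\alpha'}\otimes z_J^\alpha$$

Over $U_N^\times$ the right hand sides equal $1$ in (\ref{quad}) and $0$ in (\ref{rev}), and the $Z_i$ are self-adjoint in the real case. So $z_i\to Z_i$ defines a morphism.
\end{proof}

We call this action the standard one. It is clearly coassociative and counital. The density axiom follows from $\sum_iZ_i(u_{ij}^*\otimes1)=1\otimes z_j$ and $\sum_iZ_i^*(u_{ij}\otimes1)=1\otimes z_j^*$, which show that the span of $({\rm Im}\,\Phi)(C(U_N^\times)\otimes1)$ is stable under right multiplication by $1\otimes z_j$ and $1\otimes z_j^*$.

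\section{Linear independence}

In order to use (\ref{quad}) and (\ref{rev}) in the opposite direction, we must know the linear relations between the words appearing there. These are as expected:

\begin{lemma}
Let $B$ be a $C^*$-algebra.
\begin{enumerate}
\item For a sphere having parameters $(k,q)$, fix $\alpha$ of length $k$, and let $\lambda=(\lambda_I)$ be a row vector over $B$ with $\sum_I\lambda_I\otimes z_I^\alpha=0$. If $\alpha\neq\alpha'$ then $\lambda=0$, and if $\alpha=\alpha'$ then $\lambda(1+T)=0$.

\item For the $8$ spheres other than $S^{N-1}_\mathbb R,\bar{S}^{N-1}_\mathbb R$, each of the families $(z_i^*z_j)$ and $(z_iz_j^*)$ is linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By applying linear functionals, we can assume $B=\mathbb C$.

\underline{1. The model.} Let $c_1,\ldots,c_N$ be self-adjoint unitary matrices with $c_ic_j=qc_jc_i$ for $i\neq j$, namely $c_i=1$ at $q=1$, and Clifford matrices at $q=-1$. Reversing $c_I=c_{i_1}\ldots c_{i_k}$ produces one factor $q$ for each pair of positions carrying different indices. There are 1 or 3 such pairs when the indices are pairwise distinct, and 0 or 2 otherwise. So $c_I=s(I)c_{I'}$.

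Given unit vectors $\xi,\eta\in\mathbb C^N$, we set:
$$y_i=\xi_i\quad(k=2),\qquad\qquad y_i=\begin{pmatrix}0&\xi_i\\ \eta_i&0\end{pmatrix}\quad(k=3)$$

In the real case we take $\xi=\bar{\xi}$ at $k=2$, and $\eta=\bar{\xi}$ at $k=3$, so that $y_i=y_i^*$. We have $\sum_iy_i^*y_i=\sum_iy_iy_i^*=1$. Also $y_I^\alpha=y_{I'}^{\alpha'}$, which at $k=3$ comes from:
$$\begin{pmatrix}0&a_1\\ b_1&0\end{pmatrix}\begin{pmatrix}0&a_2\\ b_2&0\end{pmatrix}\begin{pmatrix}0&a_3\\ b_3&0\end{pmatrix}=\begin{pmatrix}0&a_1b_2a_3\\ b_1a_2b_3&0\end{pmatrix}$$

Hence $z_i\to c_i\otimes y_i$ is a representation of $C(S^{N-1}_\times)$.

\underline{2. Proof of (1).} Let $m_I$ be the number $y_I^\alpha$ at $k=2$, and the upper right entry of $y_I^\alpha$ at $k=3$. With the first option in each bracket corresponding to the exponent $1$, we have:
$$m_{ab}=(\xi_a\ {\rm or}\ \bar{\xi}_a)(\xi_b\ {\rm or}\ \bar{\xi}_b),\qquad m_{abc}=(\xi_a\ {\rm or}\ \bar{\eta}_a)(\eta_b\ {\rm or}\ \bar{\xi}_b)(\xi_c\ {\rm or}\ \bar{\eta}_c)$$

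In the real case these are $\xi_a\xi_b$ and $\xi_a\bar{\xi}_b\xi_c$. The two outer factors come from the same family of variables exactly when $\alpha=\alpha'$, and the middle factor always comes from another family. So the monomials $m_I$ are distinct if $\alpha\neq\alpha'$, while if $\alpha=\alpha'$ the only coincidences are $m_I=m_{I'}$.

Our assumption gives $\sum_I\lambda_Im_Ic_I=0$. All the $m_I$ scale in the same way when $\xi,\eta$ are multiplied by positive numbers, so this holds without the condition of unit length. It is thus a polynomial identity, and the coefficient of each monomial vanishes. If $\alpha\neq\alpha'$ or $I=I'$, the coefficient of $m_I$ is $\lambda_Ic_I$. Otherwise it is $(\lambda_I+s(I)\lambda_{I'})c_I$. Since $c_I\neq0$, and since $(\lambda T)_I=s(I)\lambda_{I'}$, this proves (1).

\underline{3. Proof of (2).} For the complex spheres with $k=2$ this is part of (1). The other 6 spheres have a representation as above with $k=3$, where we take $q=1$ in the free case. The upper left entries of $y_i^*y_j$ and $y_iy_j^*$ are $\bar{\eta}_i\eta_j$ and $\xi_i\bar{\xi}_j$. In each of the two families these monomials are distinct, and we conclude as before.
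\end{proof}

\section{Affine isometries}

Let us call a square matrix $U$ over a $C^*$-algebra a bi-isometry if $U^*U=U^t\bar{U}=1$, that is:
$$\sum_iU_{ij}^*U_{il}=\sum_iU_{ij}U_{il}^*=\delta_{jl}$$

If $u$ is a bi-isometry then so is $\bar{u}$, and so is any $u^\alpha$. Indeed, $\sum_I(u_{IJ}^\alpha)^*u_{IL}^\alpha$ collapses to $\delta_{JL}$ when summing over $i_1$, then over $i_2$, and so on, and $\sum_Iu_{IJ}^\alpha(u_{IL}^\alpha)^*$ does the same when summing in the opposite order.

The following lemma takes the place of the antipode computations:

\begin{lemma}
Let $U\in M_n(B)$ be a bi-isometry. Then $U,\bar{U}$ are unitary, and $U$ commutes with any orthogonal projection $P\in M_n(\mathbb C)$ satisfying $UP=PUP$.
\end{lemma}

\begin{proof}
The matrix $R=UPU^*$ is a projection, and $PR=R$, so $R\leq P$. Moreover:
$$\sum_iR_{ii}=\sum_{jl}P_{jl}\sum_iU_{ij}U_{il}^*=\sum_jP_{jj}$$

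So the positive matrix $P-R$ has zero diagonal, and therefore vanishes. Multiplying $UPU^*=P$ on the right by $U$ gives $UP=PU$. The case $P=1$ gives $UU^*=1$, and the same applies to $\bar{U}$.
\end{proof}

The next statement allows us to apply the lemma. For the affine actions of \cite{ba1}, where $G$ is by definition a closed subgroup of $O_N^+$ or $U_N^+$, it is part of the assumptions.

\begin{proposition}
The matrix $u$ of a linear action on $S^{N-1}_\times$ is a bi-isometry, and its entries are self-adjoint in the real case.
\end{proposition}

\begin{proof}
The last assertion follows from $\Phi(z_i)=\Phi(z_i)^*$. Both sums in (\ref{quad}) equal 1, so:
$$\sum_{jl}(u^*u-1)_{jl}\otimes z_j^*z_l=\sum_{jl}(u^t\bar{u}-1)_{jl}\otimes z_jz_l^*=0$$

By Lemma 2.1 (2), this settles all the spheres except $S^{N-1}_\mathbb R$ and $\bar{S}^{N-1}_\mathbb R$.

For these two we have $u^*=u^t$, and we must show that $g=u^tu$ equals 1. The scalar matrix $Q=(h(g_{jl}))$ is positive definite, $u$ being invertible. With $E=Q-1$ the above formula gives $\sum_{jl}E_{jl}z_jz_l=0$, so by Lemma 2.1 (1) the diagonal of $E$ is zero, and $E^t=-qE$.

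Applying $h\otimes id$ to $\Delta(g_{jl})=\sum_{ab}g_{ab}\otimes u_{aj}u_{bl}$ gives $u^tQu=Q$, and by inverting, $uQ^{-1}u^t=Q^{-1}$. Adding the diagonal entries of the latter equality and applying $h$, we obtain $Tr(Q^{-1}Q^t)=Tr(Q^{-1})$. Thus $Tr(Q^{-1}E^t)=0$, so $Tr(Q^{-1}E)=0$, and so:
$$Tr(EQ^{-1}E)=Tr(E)-Tr(Q^{-1}E)=0$$

As $E=E^*$ and $Q^{-1}>0$, this forces $E=0$. Now $u^tQu=Q$ reads $u^tu=1$.
\end{proof}

Banica's theorem follows:

\begin{theorem}
For each of the $10$ spheres, and any $N\geq1$, the quantum group $U_N^\times$ is the biggest compact quantum group acting linearly on $S^{N-1}_\times$. That is, any linear action of a compact quantum group $G$ comes from the standard action via a unique morphism $C(U_N^\times)\to C(G)$, and this morphism respects the comultiplications.
\end{theorem}

\begin{proof}
The standard action exists by Proposition 1.4. Given a linear action of $G$, with matrix $u$, it suffices to show that $u$ satisfies the relations defining $U_N^\times$. By Proposition 3.2 and Lemma 3.1 it satisfies those of $U_N^+$, and those of $O_N^+$ in the real case. For the free spheres there is nothing more to prove.

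For a sphere having parameters $(k,q)$, the left hand side of (\ref{rev}) vanishes. So Lemma 2.1 (1) applies to each row of the matrix $u^\alpha-Tu^{\alpha'}T$.

\underline{Case $\alpha\neq\alpha'$.} Here each row is zero, so $u^\alpha=Tu^{\alpha'}T$.

\underline{Case $\alpha=\alpha'$.} Consider the bi-isometry $U=u^\alpha$, and the projection $P=(1+T)/2$. We obtain $(U-TUT)P=0$. Since $TP=P$, this means $UP=TUP$, and so $UP=PUP$. By Lemma 3.1 the matrix $U$ commutes with $P$, hence with $T$, and so $U=TUT$.
\end{proof}

When the coefficients $u_{ij}$ generate $C(G)$ the morphism is onto, so that $G\subset U_N^\times$.

\section{Further results, conclusion}

We end by looking at how much of Definition 1.3 is really needed. For most of the spheres, the quantum group can be dispensed with:

\begin{proposition}
Assume $S^{N-1}_\times\neq S^{N-1}_\mathbb R,\bar{S}^{N-1}_\mathbb R$, let $B$ be any $C^*$-algebra, and let $u\in M_N(B)$. Then $z_i\to\sum_ju_{ij}\otimes z_j$ defines a morphism if and only if $u$ satisfies the relations of $U_N^\times$. For the two excluded spheres this fails, at any $N\geq2$.
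\end{proposition}

\begin{proof}
For these 8 spheres, neither $\Delta$ nor the invertibility of $u$ was used in deriving the relations, and the converse comes from Proposition 1.4.

For the other two, choose self-adjoint unitary matrices $d_j$ with $d_id_j=-qd_jd_i$ for $i\neq j$. The element $Z=\sum_jd_j\otimes z_j$ is self-adjoint, and $Z^2=1$, because the mixed terms cancel. So $(z_1,\ldots,z_N)\to(Z,0,\ldots,0)$ defines a morphism, whose matrix has a zero row.
\end{proof}

Thus the special role of two spheres in Proposition 3.2 cannot be avoided. As announced in section 1, the invertibility of $u$ can however be traded for the density axiom:

\begin{proposition}
Theorem 3.3 remains true if, in Definition 1.3, the invertibility of $u$ is replaced by the density of the span of $({\rm Im}\,\Phi)(C(G)\otimes1)$.
\end{proposition}

\begin{proof}
Invertibility served only for $S^{N-1}_\mathbb R,\bar{S}^{N-1}_\mathbb R$, and only for proving $Q=1$. We use two standard facts from \cite{wo2}. First, the image $A$ of $C(G)$ in the GNS representation of $h$ is again a compact quantum group algebra, on which $h$ induces a faithful Haar state. Second, any $a\in A$ with $\Delta(a)\in A\otimes_{alg}A$ belongs to the canonical dense Hopf $*$-subalgebra of $A$.

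Let $v\in M_N(A)$ be the image of $u$, and let $\Psi$ be the induced coaction, which still has the density property. Since $u,v$ have the same matrix $Q$, it is enough to show that $v$ is invertible. By the second fact we can form $p=(\varepsilon(v_{ij}))$ and $w=(S(v_{ij}))$. The matrix $p$ is real, and we have $vp=v$ and $vw=wv=p$. So we must prove that $p=1$.

If not, a nonzero column of $1-p$ provides a real unit vector $\xi$ with $v\xi=0$, and the reflection $\rho=1-2\xi\xi^t$ satisfies $v\rho=v$. Define a representation of the sphere by $\pi(z_i)=\xi_i$ at $q=1$, and by $\pi(z_i)=c_i/\sqrt{N}$ at $q=-1$. Orthogonal matrices preserve unit vectors and the Clifford relations, so $\pi'(z_i)=\sum_j\rho_{ij}\pi(z_j)$ is a representation too. It differs from $\pi$, because $\pi,\pi'$ take opposite nonzero values on $\sum_j\xi_jz_j$.

Now $v\rho=v$ gives $(id\otimes\pi')\Psi=(id\otimes\pi)\Psi$. So $id\otimes\pi'$ and $id\otimes\pi$ agree on $({\rm Im}\,\Psi)(A\otimes1)$, and density gives $\pi'=\pi$, a contradiction.
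\end{proof}

Finally, the proof of Theorem 3.3 handles each exponent vector separately. It therefore applies unchanged when, in the complex case with $k=3$, the relations in Definition 1.2 are imposed only for some of the vectors $\alpha$. The choice $\alpha=(1,*,1)$ gives the spheres $S^{N-1}_{\mathbb C,*}$ and $\bar{S}^{N-1}_{\mathbb C,*}$ from the extended formalism in \cite[Section 6]{ba1}, the first of which was treated in \cite{ba2}.

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Liberations and twists of real and complex spheres, {\em J. Geom. Phys.} {\bf 96} (2015), 1--25. arXiv:1412.7478.

\bibitem{ba2}T. Banica, Half-liberated manifolds, and their quantum isometries, {\em Glasg. Math. J.} {\bf 59} (2017), 463--492. arXiv:1505.00646.

\bibitem{ba3}T. Banica, Affine noncommutative geometry, arXiv:2012.10973.

\bibitem{bb1}T. Banica and J. Bichon, Matrix models for noncommutative algebraic manifolds, {\em J. Lond. Math. Soc.} {\bf 95} (2017), 519--540. arXiv:1606.01115.

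\bibitem{bb2}T. Banica and J. Bichon, Complex analogues of the half-classical geometry, {\em M\"unster J. Math.} {\bf 10} (2017), 457--483. arXiv:1703.03970.

\bibitem{bbc}T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group, {\em J. Ramanujan Math. Soc.} {\bf 22} (2007), 345--384.

\bibitem{bgo}T. Banica and D. Goswami, Quantum isometries and noncommutative spheres, {\em Comm. Math. Phys.} {\bf 298} (2010), 343--356. arXiv:0905.3814.

\bibitem{bme}T. Banica and S. M\'esz\'aros, Uniqueness results for noncommutative spheres and projective spaces, {\em Illinois J. Math.} {\bf 59} (2015), 219--233. arXiv:1507.01831.

\bibitem{bhg}J. Bhowmick and D. Goswami, Quantum isometry groups: examples and computations, {\em Comm. Math. Phys.} {\bf 285} (2009), 421--444.

\bibitem{bdu}J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, {\em Pacific J. Math.} {\bf 263} (2013), 13--28.

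\bibitem{egm}P. Etingof, D. Goswami, A. Mandal and C. Walton, Hopf coactions on commutative algebras generated by a quadratically independent comodule, {\em Comm. Algebra} {\bf 45} (2017), 3410--3412. arXiv:1507.08486.

\bibitem{gos}D. Goswami, Quantum group of isometries in classical and noncommutative geometry, {\em Comm. Math. Phys.} {\bf 285} (2009), 141--160.

\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{wo1}S.L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

\bibitem{wo2}S.L. Woronowicz, Compact quantum groups, in ``Sym\'etries quantiques'' (Les Houches, 1995), North-Holland (1998), 845--884.

\end{thebibliography}

\end{document}
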